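\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Purely finite matricial fields, trees, and exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Kunnawalkam Elayavalli, Manzoor and Patchell showed that the strong convergence properties MF, PMF and PFF pass from $G$ and $L$ to $G*_H(H\times L)$ when $H<G$ is separable, $L$ is residually finite, and $G$ or $L$ is exact. We prove that residual finiteness is unnecessary and that exactness of $H$ or $L$ suffices. We then show that, for PMF and PFF, exactness cannot be dropped: there is a PFF group whose direct square is not PMF. Both results come from a criterion for groups acting on trees, which reduces strong convergence to the vertex stabilizers. It has further consequences:
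\begin{enumerate}
\item Free products of arbitrary PFF groups are PFF, as are graph products in which no two non-exact vertex groups are adjacent.
\item Every (finitely generated free)-by-cyclic group is PFF. This answers a question of Gao, Kunnawalkam Elayavalli and Mj.
\item The fundamental group of every compact $3$-manifold is PFF.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Matricial field}

Strong convergence asks for matrices that reproduce the operator norms of the regular representation $\lambda_\Gamma$ of a group $\Gamma$. All groups in this paper are countable, and maps on $\Gamma$ are extended linearly to $\C[\Gamma]$. A sequence of maps $\rho_n:\Gamma\to U(d_n)$ is an \emph{approximate representation} if $\|\rho_n(gh)-\rho_n(g)\rho_n(h)\|\to0$ for all $g,h\in\Gamma$. We call it a \emph{model} for $\Gamma$ if moreover
\begin{enumerate}
\item $\tr\rho_n(g)\to0$ for every $g\neq1$, where $\tr$ is the normalized trace, and
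\item $\limsup_n\|\rho_n(x)\|\le\|\lambda_\Gamma(x)\|$ for every $x\in\C[\Gamma]$.
\end{enumerate}
Condition (1) forces the reverse inequality in (2), so a model converges strongly to $\lambda_\Gamma$. The group is \emph{matricial field} (MF) if it has a model. It is \emph{purely matricial field} (PMF) if it has a model consisting of homomorphisms, and \emph{purely finite field} (PFF) if these can be taken with finite image.

Free groups are PMF by Haagerup--Thorbj{\o}rnsen \cite{HT} and PFF by Bordenave--Collins \cite{BC}. Right-angled Artin groups are PMF by Magee--Thomas \cite{MT}, while $SL_4(\Z)$ is not PMF by Magee--de la Salle \cite{MdlS}. Our starting point is the following theorem of Gao, Kunnawalkam Elayavalli, Manzoor and Patchell \cite[Theorem 1.1]{GKMP}. Suppose that $G$ and $L$ are MF (resp., PMF, PFF), that $H<G$ is \emph{separable} (an intersection of finite index subgroups), that $L$ is residually finite, and that $G$ or $L$ is exact. Then $G*_H(H\times L)$ is MF (resp., PMF, PFF). They deduced that all virtually special groups are PFF.

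The $C^*$-algebraic part of their argument was extended, in particular to arbitrary $L$, by Gao and Kunnawalkam Elayavalli \cite{GKE}. Gao, Kunnawalkam Elayavalli and Mj \cite{GKM} treated extensions by exact groups, including some free-by-cyclic groups with polynomially growing monodromy. Both \cite{GKMP} and \cite{GKM} point out that, without exactness, even the case of direct products is unresolved.

\subsection{Main results}

We first weaken the hypotheses of the theorem above.

\begin{thm}\label{thm:amalgam}
Let $G$ and $L$ be MF (resp., PMF, PFF) and let $H<G$ be separable. If $H$ or $L$ is exact, then $G*_H(H\times L)$ is MF (resp., PMF, PFF).
\end{thm}

Exactness passes to subgroups, so this contains \cite[Theorem 1.1]{GKMP}. One would like to delete the remaining exactness hypothesis. For PMF and PFF this is impossible, already when $H=G=L$.

\begin{thm}\label{thm:square}
There is a PFF group $G$ such that $G\times G$ is not PMF. More precisely, there are four elements of $\C[G\times G]$, each of reduced norm at most $2\sqrt2<2.83$, such that every nonzero finite dimensional unitary representation of $G\times G$ gives one of them norm greater than $2.9$.
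\end{thm}

Behind both theorems is a criterion that needs no exactness assumption. Call an action of $\Gamma$ on a tree \emph{separable} if it has no inversions and, for each edge $e$ with endpoint $v$ and each $g\in\Gamma_v\setminus\Gamma_e$, there is a finite quotient of $\Gamma$ in which $g$ lies outside the image of $\Gamma_e$. An action without inversions whose edge stabilizers are separable has this property.

\begin{thm}\label{thm:tree}
Let $\Gamma$ act separably on countable trees $T_1,\dots,T_k$. Then $\Gamma$ is MF (resp., PMF, PFF) if and only if it has an approximate representation (resp., one consisting of homomorphisms, of homomorphisms with finite image) that restricts to a model on the stabilizer of every vertex of $T_1\times\dots\times T_k$.
\end{thm}

We record three applications.

\begin{col}\label{col:graph}
A free product of two PFF groups is PFF. A graph product of residually finite MF (resp., PMF, PFF) groups is MF (resp., PMF, PFF) provided that no two adjacent vertex groups are both non-exact.
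\end{col}

For MF and PMF, free products were known \cite{CM,Hay}. In \cite{GKMP}, one factor of a PFF free product and all vertex groups of a graph product are assumed exact.

\begin{col}\label{col:3mfd}
The fundamental group of every compact connected $3$-manifold is PFF.
\end{col}

This removes the curvature assumption from \cite[Corollary 1.4]{GKMP}. The essential new case is that of closed graph manifolds that are not virtually special.

\begin{col}\label{col:fbc}
For every finitely generated free group $F$ and every automorphism $\psi$ of $F$, the group $F\rtimes_\psi\Z$ is PFF.
\end{col}

This answers the first question posed in \cite{GKM}.

\subsection{Comments to the reader}

\subsection*{Optimality}
In the PFF case of Theorem \ref{thm:amalgam}, separability is necessary when $L\ne1$. Indeed, PFF groups are residually finite, and $H$ is the centralizer in $G$ of any $l\in L\setminus\{1\}$. By Malcev's theorem the same applies to PMF when $G$ and $L$ are finitely generated. Theorem \ref{thm:square} shows that, for PMF and PFF, neither the exactness hypothesis of Theorem \ref{thm:amalgam} nor the adjacency condition of Corollary \ref{col:graph} can be deleted.

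We do not decide whether MF is closed under direct products, since our obstruction applies only to genuine representations. Also, the group in Theorem \ref{thm:square} is not finitely generated.

\subsection*{Insights into Theorem \ref{thm:tree}}
As in \cite{GKMP}, we tensor with regular representations of virtually free quotients and use Fell's absorption principle. In place of Toeplitz--Pimsner algebras, we use the projections onto half-trees that these representations carry. Averaging along geodesics then bounds all norms in terms of the vertex stabilizers. This averaging is the classical proof of amenability for boundary actions; see \cite[Chapter 5]{BO}, and \cite{Oz} for a related use of trees.

\subsection*{Insights into Theorem \ref{thm:square}}
We build an exact group $A$ and a small cancellation group $P$ such that $\pi\otimes\sigma$ has large norm whenever the representation $\sigma$ of $P$ is at least as ``deep'' as the representation $\pi$ of $A$. We then place $A$ and $P$ in one group $G$ in which the two notions of depth are tied together. In an irreducible representation of $G\times G$, one of the two factors must be at least as deep as the other.

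Detecting non-exactness by embedded finite graphs goes back to Gromov and Higson--Lafforgue--Skandalis \cite{HLS}. The inductive construction of $P$ follows Osajda's construction of residually finite non-exact groups \cite{Osa}.

\section{Proof of main results}

Tensor products of $C^*$-algebras are minimal, and ultraproducts are taken in norm along free ultrafilters. We refer to \cite{BO} for background.

\subsection{Preliminaries}

A unitary representation $\rho$ of $\Gamma$ is \emph{tempered} if $\|\rho(x)\|\le\|\lambda_\Gamma(x)\|$ for all $x\in\C[\Gamma]$. Temperedness is preserved by induction and, by Fell's absorption principle, by tensoring with any unitary representation. A sequence satisfying condition (2) above is \emph{asymptotically tempered}. Equivalently, each of its ultraproducts $\rho_\cU$ is tempered.

We use two standard facts. First, a model also converges strongly with matrix coefficients, because injective $*$-homomorphisms are completely isometric. Second, if $Q$ is exact, there is a natural $*$-homomorphism
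\[(\textstyle\prod_\cU\M_{d_n})\otimes C^*_r(Q)\to\prod_\cU(\M_{d_n}\otimes C^*_r(Q)).\]
Hence, for a homomorphism $\Gamma\to Q$, through which we regard $\lambda_Q$ as a representation of $\Gamma$,
\begin{equation}\label{eq:exact}
\lim_{n\to\cU}\|(\rho_n\otimes\lambda_Q)(x)\|\le\|(\rho_\cU\otimes\lambda_Q)(x)\|\qquad(x\in\C[\Gamma]).
\end{equation}
Similar uses of exactness appear in \cite{GKMP,GKM}. In diagonal arguments it suffices to test the countably many $x$ with coefficients in $\mathbb Q[i]$.

\begin{lem}\label{lem:facts}
Let $(\rho_n)$ be an approximate representation of $\Gamma$.
\begin{enumerate}
\item Suppose that $(\rho_n)$ is asymptotically tempered and that $\Gamma\to Q$ is a homomorphism to an exact group. Then $(\rho_n\otimes\lambda_Q)$ is asymptotically tempered. If $Q$ is amenable, so is $(\rho_n\otimes\theta_n)$ for arbitrary unitary representations $\theta_n$ of $Q$.
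\item Suppose that $\Gamma$ is residually finite and that $(\rho_n)$ is asymptotically tempered on each of finitely many subgroups. Then, for suitable finite quotients $Q_n$ of $\Gamma$, $(\rho_n\otimes\lambda_{Q_n})$ is a model on each of these subgroups.
\item If $(\pi_n)$ and $(\sigma_n)$ are models for $H$ and $L$, one of which is exact, then after passing to subsequences $(\pi_n\otimes\sigma_n)$ is a model for $H\times L$.
\item Let $\Gamma_0\lhd\Gamma$. If $\Gamma/\Gamma_0$ is amenable, a representation of $\Gamma$ that is tempered on $\Gamma_0$ is tempered. If $\Gamma_0$ is amenable, $\lambda_{\Gamma/\Gamma_0}$ is a tempered representation of $\Gamma$.
\item PFF passes to subgroups and to finite index overgroups. Virtually special groups and finite products of virtually free groups are PFF.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from \eqref{eq:exact} and Fell's principle, since for amenable $Q$ each $\theta_n$ extends to $C^*_r(Q)$. For (2), apply (1) to finite quotients and let them grow slowly. For (3), say $L$ is exact. Then $\pi_n\otimes\lambda_L$ is asymptotically tempered by \eqref{eq:exact}, and for fixed $n$ the norms of $\pi_n\otimes\sigma_m$ converge to those of $\pi_n\otimes\lambda_L$.

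In the first case of (4), $\rho$ is weakly contained in $\rho\otimes\lambda_{\Gamma/\Gamma_0}=\operatorname{Ind}_{\Gamma_0}^\Gamma(\rho|_{\Gamma_0})$. In the second, $\lambda_{\Gamma/\Gamma_0}$ is induced from a tempered representation. Item (5) is \cite[Lemma 2.4 and its proof, Corollary 1.4]{GKMP}; recall that countable free groups embed in the free group of rank two.
\end{proof}

The next lemma produces representations of graphs of groups with finite image.

\begin{lem}\label{lem:glue}
Let $\Gamma$ be the fundamental group of a finite graph of groups. For each vertex $v$, let $q_v:G_v\to\bar G_v$ be a finite quotient and $\pi_v$ a finite dimensional unitary representation of $G_v$ with finite image. Suppose that, for each edge $e$ with endpoints $v,w$, the maps $q_v,q_w$ have the same kernel on $G_e$, and that $\pi_v,\pi_w$ are trivial on this kernel. Then $\Gamma$ has a finite dimensional unitary representation with finite image whose restriction to each $G_v$ is equivalent to a multiple of $\pi_v\otimes\lambda_{\bar G_v}$.
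\end{lem}

\begin{proof}
Let $C=\prod_v\pi_v(G_v)$, acting on the tensor product $\cH$ of the spaces of the $\pi_v$, and let $X=\prod_v\bar G_v$. Let $W$ be the finite group of permutations of $C\times X$ that commute with right translation by $C$. Define $f_v:G_v\to W$ by $f_v(g)(c,x)=(\pi_v(g)c,q_v(g)x)$.

For an edge $e$ as above, $f_v|_{G_e}$ and $f_w|_{G_e}$ factor through the same finite group $\bar G_e=q_v(G_e)$. Together with right translations, each defines a free action of $\bar G_e\times C$ on $C\times X$. Two free actions of a group on the same finite set are isomorphic, so $f_v|_{G_e}$ and $f_w|_{G_e}$ are conjugate in $W$.

Conjugate the $f_v$ so that they agree along a maximal subtree, and send the stable letters to the remaining conjugating elements. This gives a homomorphism $\Gamma\to W$. Compose it with the representation of $W$ on $\C[C\times X]\otimes_{\C[C]}\cH\cong\ell^2(X)\otimes\cH$.
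\end{proof}

To meet the hypotheses of Lemma \ref{lem:glue} for cyclic edge groups, we use the following consequence of M.~Hall's theorem.

\begin{lem}\label{lem:hall}
Let $g_1,\dots,g_r$ be nontrivial elements of a finitely generated free group $F$. There is a finite index subgroup $F^\circ$ such that the following holds for every finite index normal subgroup $F'\lhd F$ contained in $F^\circ$. Given $d\ge1$, there is $M\ge1$ such that $d$ divides the order of each $g_i$ in the finite group $F/[F',F']F'^M$.
\end{lem}

\begin{proof}
Each $g_i$ belongs to a basis of some finite index subgroup. Let $F^\circ$ be the intersection of these subgroups. A generator of $\langle g_i\rangle\cap F'$ is then nonzero in the free abelian group $F'/[F',F']$, so any sufficiently divisible $M$ works.
\end{proof}

\subsection{Groups acting on trees}

\begin{defn}
Let $\Gamma$ act without inversions on a tree $T$. A \emph{$T$-system} for a unitary representation $\rho$ is a family of projections $p_e$, indexed by the oriented edges of $T$, such that
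\[p_{\bar e}=1-p_e,\qquad \rho(g)p_e\rho(g)^*=p_{ge},\]
and $p_ep_f=0$ whenever $e\ne f$ have the same origin.
\end{defn}

\begin{lem}\label{lem:average}
Let $\Gamma$ act without inversions on countable trees $T_1,\dots,T_k$, and let $\rho$ have a $T_j$-system for each $j$. If $\rho$ is tempered on the stabilizer of every vertex of $T_1\times\dots\times T_k$, then $\rho$ is tempered.
\end{lem}

\begin{proof}
First consider one tree $T$, with vertex set $V$. If $f$ follows $e$ without backtracking, then $p_f\le1-p_{\bar e}=p_e$. Any two edges lie on a common segment, so the $p_e$ commute. They therefore define a spectral measure $\mathsf E$ on the compact space of orientations $\omega$ of $T$ in which each vertex has at most one outgoing edge. It satisfies $\rho(g)\mathsf E(B)\rho(g)^*=\mathsf E(gB)$.

Fix $r\ge1$. For $o\in V$, consider the walk that starts at $o$, follows $\omega$, and stays put if it reaches a sink. Let $\mu^o_\omega$ be the average of the point masses at its first $r$ positions. For adjacent starting points, one walk is the shift of the other. Hence $\|\mu^o_\omega-\mu^{o'}_\omega\|_1\le2d(o,o')/r$ for all $o,o'$. The formula
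\[J^o\xi=\sum_{v\in V}\Big(\int\mu^o_\omega(v)^{1/2}\,d\mathsf E(\omega)\Big)\xi\otimes\delta_v\]
defines an isometry. Writing $\lambda_V$ for the representation on $\ell^2(V)$, we have
\[(\rho\otimes\lambda_V)(g)J^o\rho(g)^*=J^{go},\qquad\|J^{go}-J^o\|^2\le2d(o,go)/r.\]
Letting $r\to\infty$ gives $\|\rho(x)\|\le\|(\rho\otimes\lambda_V)(x)\|$ for all $x$.

The representation $\rho\otimes\lambda_V$ inherits the systems for the other trees. By iteration, $\rho$ is weakly contained in $\rho\otimes\lambda_{V_1\times\dots\times V_k}$. This is a direct sum of representations induced from restrictions of $\rho$ to vertex stabilizers, so it is tempered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Necessity is clear. Let $(\rho_n)$ be as in the statement. Choose a decreasing sequence of finite index normal subgroups $\Gamma^i\lhd\Gamma$ that witnesses separability of all $k$ actions.

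Fix one of the trees $T$ and a vertex $o$. Let $K_i\lhd\Gamma$ be generated by the subgroups $\Gamma^i\cap\Gamma_v$, $v\in T$. Since $K_i$ is generated by elements that fix vertices, $T/K_i$ is a tree \cite[I.5.4]{Ser}. The group $\Gamma^i/K_i$ acts freely on it, so $\Gamma/K_i$ is virtually free.

Distinct edges $e,f$ with the same origin $v$ have distinct images in $T/K_i$ for large $i$. Indeed, if $f\in K_ie$, then $f=ge$ with $g\in\Gamma^i\cap\Gamma_v$. The set of all $g$ with $f=ge$ is a coset $g_0\Gamma_e$ with $g_0\in\Gamma_v\setminus\Gamma_e$, and this coset misses $\Gamma^i$ for large $i$.

Let $p_e^i$ be the projection of $\ell^2(\Gamma/K_i)$ onto the span of those $\delta_\gamma$ for which $\gamma\cdot K_io$ lies in the half-tree into which the edge $K_ie$ points. These projections satisfy the first two relations of a $T$-system. Each orthogonality relation holds for large $i$.

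Let $\Phi_i$ be the product of the groups $\Gamma/K_i$ over the $k$ trees. It is exact and PFF. Fix an ultrafilter $\cU$ and put $\sigma_i=\rho_\cU\otimes\lambda_{\Phi_i}$. By Fell's principle, $\sigma_i$ is tempered on every vertex stabilizer of the product of trees. Any ultraproduct of the $\sigma_i$ has the same property, and it has a $T_j$-system for each $j$. Lemma \ref{lem:average} gives
\begin{equation}\label{eq:limit}
\limsup_i\|\sigma_i(x)\|\le\|\lambda_\Gamma(x)\|\qquad(x\in\C[\Gamma]).
\end{equation}

Next let $g\ne1$. If $g$ fixes all $k$ base vertices, then $\tr\rho_n(g)\to0$. Otherwise some segment $[o,go]$ is nondegenerate. For large $i$ it maps to a path without backtracking in $T/K_i$, so $g$ is nontrivial in $\Phi_i$.

Given finitely many $x$ and $g$ and an error tolerance, choose $i$ by \eqref{eq:limit} and the last paragraph. Then choose a large $n$ by \eqref{eq:exact}. Finally choose $\tau$ far along a finite image model of $\Phi_i$. The map $\rho_n\otimes\tau$ satisfies the required norm, trace and multiplicativity estimates. It is a homomorphism, or has finite image, whenever $\rho_n$ does.
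\end{proof}

\subsection{Amalgamated free products}

\begin{proof}[Proof of Theorem \ref{thm:amalgam}]
Write $\Gamma=G*_H(H\times L)$ and let $T$ be its Bass--Serre tree. By Lemma \ref{lem:facts}(3), there are models $(\pi_n)$ for $G$ and $(\sigma_n)$ for $L$, of the relevant kind, such that $(\pi_n|_H\otimes\sigma_n)$ is a model for $H\times L$.

In the PFF case $L$ is residually finite, so $H$ is separable in $G\times L$. The natural map $\Gamma\to G\times L$ is injective on both vertex groups. Hence the action on $T$ is separable, and Theorem \ref{thm:tree} applies to the pullbacks of $\pi_n\otimes\sigma_n$.

In the other two cases we construct a $T$-system directly. Write $H=\bigcap_nH_n$ with $H_n$ decreasing and of finite index. Let $\bar G_n$ be the group of permutations of $G/H_n$ induced by $G$. By Lemma \ref{lem:facts}(1), after repeating terms of $(H_n)$ we may assume that $\pi_n\otimes\lambda_{\bar G_n}$ and $\pi_n|_H\otimes\sigma_n\otimes\lambda_{\bar G_n}$ are asymptotically tempered on $G$ and $H\times L$ respectively. Let $\Phi_n=F(G/H_n)\rtimes\bar G_n$, where $F(G/H_n)$ is free on the set $G/H_n$. Let $t$ be the generator corresponding to the trivial coset. It commutes with the image of $H$.

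We may assume that every diagonal entry of $\sigma_n(l)$ equals $\tr\sigma_n(l)$. To arrange this, replace $\sigma_n$ by its action by left multiplication on $(\M_{d_n},\tr)$, written in an orthonormal basis of unitaries. With $e_{jk}$ the matrix units on the space of $\sigma_n$, put $u_n=\sum_je_{jj}\otimes\lambda_{\Phi_n}(t^j)$ and
\[\rho_n(g)=\pi_n(g)\otimes1\otimes\lambda_{\Phi_n}(\bar g),\qquad\rho_n(l)=1\otimes u_n(\sigma_n(l)\otimes1)u_n^*\]
for $g\in G$ and $l\in L$. The images of $H$ and $L$ commute. Thus $\rho_n$ extends to a representation of $\Gamma$ in the PMF case. In the MF case we extend it by fixing a word for each element of $\Gamma$. In both cases any ultraproduct $\rho$ is a representation of $\Gamma$. It is tempered on $G$. Conjugating by $u_n$ shows that it is tempered on $H\times L$.

Let $p_n$ be the projection, in the last tensor factor, onto the span of the $\delta_{w\gamma}$ with $\gamma\in\bar G_n$ and $w$ a reduced word beginning with $t^{\pm1}$. Then $p_n$ commutes with $\rho_n(H)$, and $p_n\rho_n(g)p_n=0$ for $g\in G\setminus H_n$. The $(j,k)$ entry of $\rho_n(l)$ is a multiple of $\lambda_{\Phi_n}(t^{j-k})$, so
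\[(1-p_n)\rho_n(l)(1-p_n)=\tr\sigma_n(l)\,(1-p_n).\]
Let $o$ be the vertex fixed by $G$, and let $e_0$ be the edge from $o$ to the vertex fixed by $H\times L$. These identities show that $p_{e_0}=(p_n)_\cU$ extends equivariantly to a $T$-system. By Lemma \ref{lem:average}, $\rho$ is tempered.

It remains to check traces. On $G\setminus\{1\}$ they tend to zero because those of $\pi_n$ do. Let $r_n$ project the last tensor factor onto $\C\delta_1$, and let $r=(r_n)_\cU$. Then $r\le1-p_e$ for every edge $e$ with origin $o$. Given $\gamma\notin G$, let $e$ and $f$ be the first and last edges of $[o,\gamma o]$. Then
\[\rho(\gamma)r\rho(\gamma)^*\le1-p_{\bar f}=p_f\le p_e.\]
So $\|r_n\rho_n(\gamma)r_n\|\to0$, and the canonical trace of $\rho_n(\gamma)$ tends to zero.

Finally, $\rho_n$ takes values in matrices over $\C[\Phi_n]$, and $\Phi_n$ is virtually free. Replacing $\lambda_{\Phi_n}$ by a sufficiently late term of a finite image model of $\Phi_n$ gives a model for $\Gamma$.
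\end{proof}

\subsection{A PFF group whose square is not PMF}

We need three results from geometric group theory. Let $X$ be a graph with a reduced labelling by a finite set $S$. Let $\mathsf G(X)$ be the quotient of the free group $F(S)$ by the labels of closed paths. A \emph{piece} is a labelled path with two label-preserving maps to $X$ that are not related by a label-preserving automorphism of $X$. The condition $Gr'(1/12)$ says that a piece contained in a simple closed path $r$ has length less than $|r|/12$.
\begin{itemize}
\item[(G1)] Under $Gr'(1/12)$, each component of $X$ embeds isometrically, with convex image, in the Cayley graph of $\mathsf G(X)$ \cite[Lemma 2.15]{GS}.
\item[(G2)] Under $Gr'(1/12)$, a nonempty cyclically reduced word that is trivial in $\mathsf G(X)$ has a cyclic subword labelling more than three quarters of a simple closed path of $X$. This is Greendlinger's lemma \cite[V.4]{LS}, applied to the graphical van Kampen diagrams of \cite{Gru}.
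\item[(G3)] Let $P$ be hyperbolic and virtually compact special, and let $H<P$ be malnormal and quasiconvex. There is a finite index subgroup $\dot H<H$ such that $P/\langle\!\langle K\rangle\!\rangle$ is hyperbolic and virtually compact special for every finite index $K\lhd H$ contained in $\dot H$. This is Wise's malnormal special quotient theorem \cite{Wis,AGM}.
\end{itemize}

\subsubsection*{The group $A$}
Let $E=(\Z/2)^2$, with nonzero vectors $\epsilon_1,\epsilon_2,\epsilon_3$. Let $\nu_j$ be the endomorphism of $E$ whose kernel and image are both $\langle\epsilon_j\rangle$. On $N=E[t]=\bigoplus_{r\ge0}t^rE$ consider the involutions $u_j=1+t\nu_j$. Let $F$ be free on $a_1,a_2,a_3$, let $a_j$ act on $N$ by $u_j$, and put
\[A=N\rtimes F.\]
The normal closure of $t^nE$ in $A$ is $t^nN$, because $(u_j-1)t^rE=t^{r+1}\langle\epsilon_j\rangle$.

\begin{lem}\label{lem:A}
There are finite index normal subgroups $F=F_0>F_1>\cdots$ of $F$, with free bases $\cS_n$, and for each $m\ge1$ a finite index normal subgroup $F_m'\lhd F$, a finite quotient $\bar A_m$ of $A$, and a finite image representation $\tau_m$ of $F=A/N$, such that:
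\begin{enumerate}
\item $F_m'$ lies in $F_{m-1}$ and in every subgroup of $F$ of index at most $m$;
\item the kernel of $A\to\bar A_m$ lies in $t^mN\rtimes F'_m$;
\item $|\tau_m(F)|$ divides the order in $\bar A_m$ of each $g\in\cS_0\cup\dots\cup\cS_{m-1}$;
\item $\tau_m\otimes\lambda_{\bar A_m}$ is trivial on $t^mN$ and on $F_m$, and these representations form a model for $A$.
\end{enumerate}
\end{lem}

\begin{proof}
At stage $m$, choose $F'=F'_m$ satisfying (1), acting trivially on $N/t^mN$, and small enough for Lemma \ref{lem:hall} to apply to the elements in (3). The quotient $Q=(N/t^mN)\rtimes F/[F',F']$ of $A$ is amenable. Since $N$ is amenable, a model for $F$ is asymptotically tempered on $A$. By Lemma \ref{lem:facts}(1), we may choose $\tau_m$ so that
\[\|(\tau_m\otimes\lambda_Q)(x)\|\le\|\lambda_A(x)\|+1/m\]
for the first $m$ test elements $x$. Choose $M$ by Lemma \ref{lem:hall} with $d=|\tau_m(F)|$, and set
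\[\bar A_m=(N/t^mN)\rtimes F/[F',F']F'^M,\qquad F_m=\ker\tau_m\cap[F',F']F'^M.\]
As $Q$ is amenable, the norm estimate persists with $\bar A_m$ in place of $Q$. The trace condition follows from (1) and (2).
\end{proof}

\subsubsection*{Labelled graphs}
Consider the finitely supported sequences $\theta=(\theta_r)_{r\ge0}$ in the dual space $E^*$. We view them as functionals on $N$ by $\theta(t^rv)=\theta_r(v)$. The dual action of $F$ is given by
\[(u_j\theta)_r=\theta_r+\theta_{r+1}\nu_j.\]
The \emph{level} of $\theta$ is the least $n$ such that $\theta$ vanishes on $t^nN$. It is constant on $F$-orbits, and there are finitely many $\theta$ of each level. Enumerate the orbits of nonzero $\theta$ as $\Theta_1,\Theta_2,\dots$, and let $n_k\geq 1$ be the level of $\Theta_k$.

Let $S=\{s_{j,c,c'}:1\le j\le3,\ c,c'\in E^*\}$, and let $a:F(S)\to F$ be the homomorphism sending $s_{j,c,c'}$ to $a_j$. Form the $3$-regular bipartite graph with vertex set $\Theta_k\times\{0,1\}$ in which, for each $\theta$ and $j$, an edge runs from $(u_j\theta,0)$ to $(\theta,1)$ with label $s_{j,(u_j\theta)_0,\theta_0}$. The three edges at a vertex have different indices $j$, so the labelling is reduced.

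\begin{lem}\label{lem:graphs}
For each $k$, this graph has a connected induced subgraph $Y_k$ of average degree greater than $2.9$, such that the following holds with $b_k=4n_k+12$. A reduced path of length at least $b_k$ in $Y_k$ is the only path in $\bigsqcup_iY_i$ with its label.
\end{lem}

\begin{proof}
Put $h_m(\theta)=\inf\{r\ge m:\theta_r\ne0\}$. A nonzero functional on $E$ kills exactly one $\epsilon_j$. This gives the following observation.
\begin{itemize}
\item[$(*)$] If $m<h_m(\theta)=r<\infty$, then $h_m(u_j\theta)\ge r$ for exactly one $j$, and $h_m(u_j\theta)=r-1$ for the other two.
\end{itemize}

Call $\theta\in\Theta_k$ \emph{bad} if $h_m(\theta)>2m+6$ for some $1\le m<n_k$. Fix such an $m$. Then $h_m$ is finite on $\Theta_k$; let $c_r$ be the number of points at which it equals $r$. For $r>m$, each point with $h_m=r+1$ has two edges to points with $h_m=r$, and by $(*)$ each of the latter receives at most one. Thus $2c_{r+1}\le c_r$, and
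\[\sum_{r>2m+6}c_r\le2^{-m-5}|\Theta_k|.\]
Summing over $m$, at most $1/32$ of the points are bad. Deleting the vertices over bad points leaves average degree at least $3-3/31>2.9$. Let $Y_k$ be a component of what remains whose average degree is at least this large.

Now put $m=n_k$ and $\ell=2m+6$. Take a reduced path of length $2\ell=b_k$ in $Y_k$, and a path in $Y_i$ with the same label. The label records the indices $j$, the type $0$ or $1$ of each vertex, and the zeroth coordinate at each vertex. So the differences $\delta$ of corresponding functionals all have $\delta_0=0$. They are obtained from one another by applying the $u_j$, with consecutive indices distinct.

Let $\theta\in\Theta_k$ and $\theta'\in\Theta_i$ be the functionals at the midpoints. Suppose that $h_0(\theta-\theta')=r\le\ell$. Then $r\ge1$. By $(*)$, $h_0(\delta)$ decreases in at least one of the two directions along the path. It then keeps decreasing, since the only index that does not decrease it is the one just used. After $r$ steps we reach $\delta_0\ne0$, a contradiction.

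Hence $\theta$ and $\theta'$ agree in coordinates $0,\dots,\ell$. If $n_i>m$, then $h_m(\theta')>\ell$, so $\theta'$ is bad, which is impossible. Thus $n_i\le m$ and $\theta'=\theta$. The labelling is reduced, so the two paths coincide. The claim for longer paths follows.
\end{proof}

\subsubsection*{The group $P$}
Fix a base vertex in each $Y_k$. Identify its fundamental group with the subgroup $H_k<F(S)$ formed by the labels of closed paths at that vertex.

\begin{lem}\label{lem:P}
There is a PFF quotient $P$ of $F(S)$ such that, for every $k$, the kernel $K_k$ of $H_k\to P$ has finite index in $H_k$ and satisfies $a(K_k)\subset F_{n_k}$.
\end{lem}

\begin{proof}
We inductively choose finite regular covers $X_k\to Y_k$ of girth at least $12b_k$, such that $P_k=\mathsf G(X_1\sqcup\dots\sqcup X_k)$ is hyperbolic and virtually compact special. We also choose finite quotients $R_k$ of $P_k$. Start with $P_0=F(S)$ and $R_0=1$.

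By Lemma \ref{lem:graphs}, two occurrences of a reduced word of length at least $b_i$, one of which is in $X_i$, differ by a deck transformation of $X_i$. So the union of the $X_i$ satisfies $Gr'(1/12)$. This remains true for $X_1\sqcup\dots\sqcup X_{k-1}$ together with the universal cover of $Y_k$, and that graph still defines $P_{k-1}$. By (G1), the universal cover embeds as a convex subtree $Z$ of the Cayley graph of $P_{k-1}$. Hence $H_k$ embeds in $P_{k-1}$ as a quasiconvex subgroup, acting freely and cocompactly on $Z$.

We claim that $H_k$ is malnormal in $P_{k-1}$. Suppose that $1\ne h\in H_k\cap gH_kg^{-1}$. Let $w$ be a shortest path from $Z$ to $gZ$, with endpoints $y$ and $y'$. Replace $h$ by a high power, so that the geodesics $\alpha=[y,hy]\subset Z$ and $\beta=[y',hy']\subset gZ$ are longer than $b_k$ and than every simple closed path in $X_1,\dots,X_{k-1}$.

If $w$ has positive length, the loop $\alpha\cdot hw\cdot\beta^{-1}\cdot w^{-1}$ is cyclically reduced, by minimality of $w$. By (G2), it has a subpath that reads more than three quarters of a simple closed path $r$ in some $X_i$. This subpath contains neither all of $\alpha$ nor all of $\beta$. So it consists of at most two subpaths of $\alpha$ and $\beta$, which are pieces, and at most one subpath of $w$ or $hw$, which is geodesic. Its length is therefore at most $(\frac2{12}+\frac12)|r|$, a contradiction.

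Thus $y=y'$, and $\alpha=\beta$ because $Z$ is a convex tree. The label of $\alpha$ can then be read in $Y_k$ starting at the image of $y$ and at the image of $g^{-1}y$. By Lemma \ref{lem:graphs} these images agree, so $g\in H_k$. This proves the claim.

Choose a finite index normal subgroup $K_k\lhd H_k$ contained in the subgroup given by (G3), in $a^{-1}(F_{n_k})$, and in the kernel of $H_k\to R_{k-1}$. Take it small enough that the corresponding cover $X_k$ has girth at least $12b_k$. Then $P_k$ is hyperbolic and virtually compact special, hence PFF and residually finite. Moreover, $R_{k-1}$ is a quotient of $P_k$.

Choose a finite image representation $\beta_k$ of $P_k$ such that $\|\beta_k(x)\|\le\|\lambda_{P_k}(x)\|+1/k$ for the first $k$ test elements $x\in\C[F(S)]$. Let $\mathrm{t}_k$ be the canonical trace of $P_k$. Choose $q$ such that, for the same $x$,
\[\|\lambda_{P_k}(x)\|\le\mathrm t_k((x^*x)^q)^{1/2q}+1/k.\]
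Let $R_k$ be a finite quotient of $P_k$ through which $\beta_k$ and $P_k\to R_{k-1}$ factor. Take it injective on a ball of radius at least $k$ that contains the supports of these elements $(x^*x)^q$.

Put $P=\mathsf G(\bigsqcup_kX_k)$. By (G1), the kernel of $H_k\to P$ is exactly $K_k$. Each map $P_k\to R_k$ factors through $P$. So $P$ is residually finite, $\beta_k$ descends to $P$, and the moments displayed above are the same in $P$ as in $P_k$. Hence $\|\beta_k(x)\|\le\|\lambda_P(x)\|+2/k$ for the first $k$ test elements. By Lemma \ref{lem:facts}(2), $P$ is PFF.
\end{proof}

\subsubsection*{The group $G$}
Let $\Lambda_k=H_k/K_k$, a finite subgroup of $P$. Put
\[V_k=(\Z/2)[\Lambda_k]^{\oplus(n_k+1)},\qquad W_k=(V_k\rtimes GL(V_k))\times\Lambda_k.\]
Embed $\Lambda_k$ diagonally in $W_k$, using its action on $V_k$ by left translation. Projection to the second factor is a retraction of $W_k$ onto this copy of $\Lambda_k$, and it kills $V_k$.

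The group $GL(V_k)$ is transitive on the nontrivial characters of $V_k$, and one of these characters has a free $\Lambda_k$-orbit. Therefore:
\begin{itemize}
\item[$(**)$] A unitary representation of $W_k$ that is nontrivial on $V_k$ has dimension at least $|V_k|-1>n_k$, and its restriction to $\Lambda_k$ contains $\lambda_{\Lambda_k}$.
\end{itemize}

Let $G$ be the fundamental group of the following connected graph of groups. It has vertex groups $A$ and $P$, together with:
\begin{itemize}
\item For each $n\ge0$ and $g\in\cS_n$, an infinite dihedral group $D_{n,g}=\langle v,w\mid v^2,w^2\rangle$. It is joined to $A$ by three edges, which identify $vw$ with $g$, $v$ with $t^n\epsilon_1$, and $w$ with $t^n\epsilon_1$.
\item For each $k$, the group $W_k$. It is joined to $P$ along $\Lambda_k$, and to $A$ by an edge that identifies $t^{n_k-1}E$ with a subgroup of $V_k$.
\end{itemize}
As maximal subtree take the edges $vw=g$, the edges $\Lambda_k$, and one edge from $A$ to some $W_k$ with $n_k=1$.

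\begin{lem}\label{lem:G}
The group $G$ is PFF.
\end{lem}

\begin{proof}
For $m\ge1$, consider the finite subgraph spanned by $A$, $P$, the $D_{n,g}$ with $n<m$, and the $W_k$ with $n_k\le m$. We apply Lemma \ref{lem:glue} to it with the following data.
\begin{itemize}
\item At $A$, take $\bar A_m$ and $\tau_m$.
\item At $P$, take a finite quotient $\bar P_m$ that is injective on the $\Lambda_k$ with $n_k\le m$. Take a finite image representation $\beta'_m$ so far along a model of $P$ that the $\beta'_m\otimes\lambda_{\bar P_m}$ form a model.
\item At $D_{n,g}$, take the quotient by $\langle(vw)^d\rangle$, where $d$ is the order of $g$ in $\bar A_m$, and the trivial representation.
\item At $W_k$, take $W_k$ itself and the trivial representation.
\end{itemize}
All finite edge groups of the subgraph inject into the chosen quotients. For the infinite cyclic edge groups, the hypothesis holds by Lemma \ref{lem:A}(3).

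The resulting representation $\rho_m$ kills $t^mN$ and $F_m$. It therefore extends to $G$: send the remaining dihedral groups and stable letters to $1$, and map each remaining $W_k$ through its retraction onto $\Lambda_k<P$.

The sequence $(\rho_m)$ restricts to a model on every vertex group. For $A$, $P$ and $W_k$ this holds by construction. For $D_{n,g}$ it holds because that group is amenable and $d\to\infty$.

Finally, the finite quotients $\rho_m(G)$ show that the action on the Bass--Serre tree is separable. Each nontrivial element of a vertex group survives for all large $m$, which handles the finite edge groups. The dihedral quotients separate $\langle vw\rangle$ from its other coset. For $\langle g\rangle<A$, use Lemma \ref{lem:A}(1),(2) and the separability of cyclic subgroups of $F$. Theorem \ref{thm:tree} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
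For $c\in E^*$, let $e_c=\frac14\sum_{v\in E}(-1)^{c(v)}v$, a projection in $\C[E]\subset\C[A]$. Define
\[U_j=\sum_{c,c'\in E^*}e_ca_je_{c'}\otimes s_{j,c,c'}\in\C[A]\otimes\C[P],\qquad x=U_1+U_2+U_3.\]
Let $y=a_1+a_2+a_3$. The four elements of $\C[G\times G]$ are $x$, its image under the flip, $y\otimes1$, and $1\otimes y$.

We have $\|\lambda_F(y)\|=2\sqrt2$, the norm of the adjacency operator of the $3$-regular tree. The projections $a_j^{-1}e_ca_je_{c'}$ lie in the commutative algebra $\C[N]$, are orthogonal, and sum to $1$. So $U_j$ is the product of $a_j\otimes1$ and a unitary of $\C[N\times P]$. In the decomposition
\[\ell^2(A\times P)=\bigoplus_{f\in F}\ell^2(fN\times P),\]
it maps the summand $f$ isometrically onto the summand $a_jf$. By the triangle inequality in each summand, $\|\lambda_{A\times P}(x)\|\le\|\lambda_F(y)\|$. Thus all four elements have reduced norm at most $2\sqrt2$.

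Let $\pi$ be a finite dimensional unitary representation of $G$. By $(**)$, it kills $V_k$ when $n_k$ is large. It then kills $t^{n_k-1}E$, and hence $t^{n_k-1}N$. Define the \emph{depth} of $\pi$ as the least $n\ge0$ with $\pi(t^nN)=1$. If $\pi$ has depth $n$, then:
\begin{enumerate}
\item[(a)] $\pi(F_n)=1$, because each $g\in\cS_n$ is a product of two conjugates of $t^n\epsilon_1$.
\item[(b)] If $n_k\le n$, then $\pi|_{\Lambda_k}$ contains $\lambda_{\Lambda_k}$. Indeed, $\pi$ is nontrivial on $t^{n_k-1}N$, hence on $t^{n_k-1}E$, hence on $V_k$.
\end{enumerate}

Every nonzero finite dimensional unitary representation of $G\times G$ contains one of the form $\pi\otimes\sigma$. By symmetry, we may assume that the depth $m$ of $\pi$ is at most that of $\sigma$. If $m=0$, then $\pi(F)=1$ and $y\otimes1$ has norm $3$.

Suppose that $m\ge1$. Let $\cH_\theta$ be the subspace on which $\pi|_N$ acts by the character $(-1)^\theta$, and let $\cK$ be the space of $\sigma$. Some $\theta$ of level exactly $m$ has $\cH_\theta\ne0$. Since $\pi(a_j)\cH_\theta=\cH_{u_j\theta}$, the same is true on its whole orbit $\Theta_k$, where $n_k=m$.

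For a vertex $z=(\theta,i)$ of $Y_k$, put $\cH_z=\cH_\theta\otimes\cK$. A path from $z$ to $z'$ with label $w$ gives a unitary
\[\pi(a(w))\otimes\sigma(w):\cH_{z'}\to\cH_z.\]
For a single edge with index $j$, this unitary is the restriction of $(\pi\otimes\sigma)(U_j)$.

Let $z_0=(\theta,i)$ be the base vertex. By (a) and Lemma \ref{lem:P}, the representation $h\mapsto\pi(a(h))|_{\cH_\theta}$ of $H_k$ factors through $\Lambda_k$. By (b) applied to $\sigma$, its tensor product with $\sigma|_{\Lambda_k}$ has an invariant unit vector in $\cH_{z_0}$. Transporting this vector along paths gives well-defined unit vectors $\xi_z\in\cH_z$ that are compatible with every edge of $Y_k$.

For $i=0,1$, let $\eta_i$ be the sum of the $\xi_z$ over the vertices of type $i$. Each of these sums is orthogonal. Because $Y_k$ is an induced subgraph,
\[\langle(\pi\otimes\sigma)(x)\eta_1,\eta_0\rangle=\#\{\text{edges of }Y_k\},\qquad\|\eta_0\|\,\|\eta_1\|\le\tfrac12\#\{\text{vertices of }Y_k\}.\]
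So $\|(\pi\otimes\sigma)(x)\|$ is at least the average degree of $Y_k$, which exceeds $2.9$. Hence $G\times G$ is not PMF, while $G$ is PFF by Lemma \ref{lem:G}.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{col:graph}]
For free products, take $H=1$ in Theorem \ref{thm:amalgam}. For graph products we use the induction of \cite{GKMP}. The retractions onto finite subgraphs reduce us to finite graphs. Removing a vertex $v$ writes the group as $G*_H(H\times G_v)$, where $G$ is the graph product on the remaining vertices and $H$ is generated by the groups on the link of $v$. The subgroup $H$ is a retract of the residually finite group $G$, so it is separable \cite[Lemma 3.9]{HW}. If $G_v$ is not exact, then all groups on the link are exact, and so is $H$ \cite{Dyk}. Theorem \ref{thm:amalgam} applies in either case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{col:3mfd}]
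We use geometrization and the residual finiteness of $3$-manifold groups; see \cite{AFW}. A manifold with boundary is a retract of its double. By Lemma \ref{lem:facts}(5), prime decomposition and Corollary \ref{col:graph}, we may assume that the manifold is closed, orientable and aspherical.

If it has a hyperbolic piece, its group is virtually special \cite{AFW}, hence PFF. If it is Seifert fibred or a Sol manifold, a finite index subgroup has an amenable normal subgroup whose quotient is trivial or a surface group. Lemma \ref{lem:facts}(2),(4),(5) then applies.

In the remaining case, a finite cover is a graph manifold with pieces $\Sigma_v\times S^1$, where each $\Sigma_v$ is orientable with negative Euler characteristic \cite{KL}. Let $\Gamma$ be its fundamental group. It is a finite graph of the PFF groups $G_v=\pi_1\Sigma_v\times\Z$, with edge groups $G_e\cong\Z^2$. These edge groups are separable in $\Gamma$ \cite{Ham}.

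If $\Sigma_v$ has at least two boundary components, let $Q_v=H_1(\Sigma_v;\Z)\times\Z$. Each boundary class is then primitive. If $\Sigma_v$ has one boundary component, let $Q_v$ be the product of the integral Heisenberg group with $\Z$, and map $\pi_1\Sigma_v$ onto the Heisenberg group so that the boundary generates its center. In both cases $Q_v$ is an amenable quotient of $G_v$. Reducing its coordinates modulo $M$ gives a finite quotient $\bar G_v$ whose kernel meets each incident $G_e$ in $MG_e$.

Take finite image models $(\pi_{v,n})_n$ of the $G_v$. At stage $n$, take $M$ divisible by every $|\pi_{v,n}(G_v)|$. Lemma \ref{lem:glue} gives finite image representations of $\Gamma$ that restrict to multiples of $\pi_{v,n}\otimes\lambda_{\bar G_v}$. These restrictions are models by Lemma \ref{lem:facts}(1), so Theorem \ref{thm:tree} applies.
\end{proof}

Corollary \ref{col:fbc} requires two more lemmas.

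\begin{lem}\label{lem:cube}
Let $\Gamma$ act cocompactly on a CAT(0) cube complex, with separable halfspace stabilizers. If a sequence of finite image representations of $\Gamma$ restricts to a model on every cube stabilizer, then $\Gamma$ is PFF.
\end{lem}

\begin{proof}
Let $\mathfrak h$ be a halfspace with stabilizer $C$. Consider the elements $g$ such that $g\mathfrak h$ is transverse or complementary to $\mathfrak h$. They form finitely many double cosets $CgC\ne C$, since there are finitely many orbits of squares. By separability, some finite index subgroup containing $C$ misses all of them.

Intersect the normal cores of these subgroups over representatives of the orbits of halfspaces. This gives a finite index subgroup $\Gamma'$ that inverts no hyperplane, and each of whose finitely many orbits of hyperplanes consists of disjoint hyperplanes. These orbits are dual to trees $T_1,\dots,T_k$ on which $\Gamma'$ acts separably.

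The combinatorial distance between two vertices of the complex is the sum of the distances between their images in the $T_j$. So a subgroup fixing a vertex in every $T_j$ has bounded orbits in the complex, and therefore stabilizes a cube. By Theorem \ref{thm:tree}, $\Gamma'$ is PFF, and hence so is $\Gamma$.
\end{proof}

\begin{lem}\label{lem:fibre}
Let $\Gamma=F\rtimes_\psi\langle t\rangle$, with $F$ finitely generated and free. Suppose that $F$ is the fundamental group of a finite graph of groups with trivial or cyclic edge groups. Suppose also that each vertex group $F_v$ is normalized by some $t_v\in Ft$, and that $\Gamma_v=F_v\rtimes\langle t_v\rangle$ is PFF. Then some sequence of finite image representations of $\Gamma$ restricts to a model on each $\Gamma_v$.
\end{lem}

\begin{proof}
Choose a characteristic subgroup $F'<F$ of finite index to which Lemma \ref{lem:hall} applies for the generators of the nontrivial edge groups. Let $(\pi_{v,n})_n$ be finite image models for the $\Gamma_v$. For each $n$, choose $M$ by Lemma \ref{lem:hall} with $d=\prod_v|\pi_{v,n}(\Gamma_v)|$. Let $\bar F_v$ be the image of $F_v$ in $F/[F',F']F'^M$.

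Lemma \ref{lem:glue} gives a finite image representation $\rho$ of $F$ that restricts on each $F_v$ to a multiple of $\pi_{v,n}|_{F_v}\otimes\lambda_{\bar F_v}$. The equivalence class of this restriction is invariant under conjugation by $t_v$, because $\pi_{v,n}$ is defined on $\Gamma_v$ and $[F',F']F'^M$ is characteristic.

There are finitely many homomorphisms $F\to\rho(F)$, so $\rho\circ\psi^r=\rho$ for some $r\ge1$. Extend $\rho$ to $F\rtimes\langle t^r\rangle$ by $t^r\mapsto1$, and induce to a representation $\rho_n$ of $\Gamma$. It has finite image. For each $v$,
\[\rho_n|_F\cong\bigoplus_{j=0}^{r-1}\rho\circ\operatorname{Ad}(t_v^j).\]
So $\rho_n|_{F_v}$ is again a multiple of $\pi_{v,n}|_{F_v}\otimes\lambda_{\bar F_v}$.

The group $F/[F',F']$ is amenable and independent of $n$. By Lemma \ref{lem:facts}(1), $(\rho_n)$ is asymptotically tempered on $F_v$, and hence on $\Gamma_v$ by Lemma \ref{lem:facts}(4). Since $\Gamma$ is residually finite, Lemma \ref{lem:facts}(2) finishes the proof.
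\end{proof}

\begin{proof}[Proof of Corollary \ref{col:fbc}]
We use induction on the rank of $F$, following the scheme of Dahmani--Krishna--Mutanguha \cite{DKM}. In rank at most one the group is virtually abelian. In rank two it is a $3$-manifold group by Nielsen's theorem. So assume that the rank is at least three.

By Lemma \ref{lem:facts}(5), we may replace $\psi$ by a power. Write $\Gamma=F\rtimes_\psi\langle t\rangle$. If $C<F$ is trivial or cyclic and is normalized by $s\in Ft$, then $C\langle s\rangle$ is separable in $\Gamma$. Indeed, it is the intersection of the subgroups $F'C\langle s\rangle$, where $F'$ ranges over the characteristic subgroups of finite index in $F$.

Choose a maximal proper $\psi$-periodic free factor system, and write $F=B_1*\dots*B_\ell*F_0$, where the $B_i$ form the system and $F_0$ is free of rank $r$. After passing to a power, each $B_i$ is normalized by some $t_i\in Ft$, and $\psi$ is fully irreducible relative to the $B_i$ \cite[Sections 2--3]{DKM}. By induction, the groups $\Gamma_i=B_i\rtimes\langle t_i\rangle$ are PFF. Lemma \ref{lem:fibre} gives finite image representations of $\Gamma$ that are models on all the $\Gamma_i$. There are three cases.

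\emph{Case 1: $\ell+r=2$.} Then $F=B_1*B_2$ or $F=B_1*\Z$. After passing to a power, $\Gamma$ is an amalgam or HNN extension of the $\Gamma_i$ over a cyclic group generated by an element of $Ft$ \cite[Section 4]{DKM}. This edge group is separable, so Theorem \ref{thm:tree} applies.

\emph{Case 2: $\ell+r\ge3$, and every nontrivial $\psi$-periodic conjugacy class meets some $B_i$.} By Dahmani--Krishna \cite[Theorem 1.1]{DK}, in the form given in \cite[Section 3]{DKM}, $\Gamma$ is hyperbolic relative to the $\Gamma_i$ and acts relatively geometrically on a CAT(0) cube complex. That is, the action is cocompact, and each cube stabilizer is trivial or conjugate to a finite index subgroup of some $\Gamma_i$.

For such an action, hyperplane stabilizers are full and relatively quasiconvex \cite{EG,EGN}. So are halfspace stabilizers, which have index at most two in them. Since the $\Gamma_i$ are residually finite, full relatively quasiconvex subgroups are separable \cite[Corollary 1.7]{EG}. Lemma \ref{lem:cube} applies.

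\emph{Case 3: $\ell+r\ge3$, and some nontrivial $\psi$-periodic conjugacy class meets no $B_i$.} The automorphism $\psi$ acts on its attracting $\mathbb R$-tree by an expanding homothety, so this class is elliptic in that tree. The attracting tree is arational \cite{GH}, and an arational tree with a nonperipheral elliptic element is an arational surface tree \cite{Hor}; compare the proof of Guirardel's lemma in \cite[Section 3]{DKM}.

This means that $F$ is the fundamental group of a finite bipartite graph of groups with cyclic edge groups. One vertex group is $\pi_1\Sigma$ for a compact surface $\Sigma$, whose vertex acts on the tree dual to a filling lamination. The other vertex groups are conjugates of the $B_i$. The Bass--Serre tree $T$ of this splitting records the incidences between the surface subtrees of the $\mathbb R$-tree and its points with peripheral stabilizer. The boundary subgroups of $\pi_1\Sigma$ are the nontrivial point stabilizers in its surface subtree. The homothety preserves all of this structure, so $\Gamma$ acts on $T$ without inversions.

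After passing to a power, $t$ acts trivially on $T/F$. The edge stabilizers then have the form $C\langle s\rangle$ above, so they are separable. Up to conjugacy, the vertex stabilizers are the $\Gamma_i$ and a mapping torus $\pi_1\Sigma\rtimes\Z$. The monodromy of the latter preserves the boundary subgroups, so it is induced by a homeomorphism of $\Sigma$. Hence $\pi_1\Sigma\rtimes\Z$ is PFF by Corollary \ref{col:3mfd}. Apply Lemma \ref{lem:fibre} to this splitting of $F$, and then Theorem \ref{thm:tree} to $T$.
\end{proof}

\end{document}
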